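\documentclass[12pt]{amsart}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Def}[subsection]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newenvironment{proofof}[1]{\medskip\noindent{\sc Proof of #1.}}{\quad\hbox{$\square$}\medskip}

\title[Exponential Bounds in Uniform Domains]
{A Short Proof of the Exponential Bounds\\ for Schr\"{o}dinger Operators\\ in Uniform Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\omega$ be a locally finite Borel measure on a bounded uniform domain $\Omega\subset\R^n$. Frazier and Verbitsky proved two-sided exponential estimates for the minimal positive solution of
\[
-\triangle u=\omega u \ \ \mbox{in } \Omega, \qquad u=f \ \ \mbox{on } \partial\Omega,
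\]
together with matching criteria for its existence. Their proof rests on a theorem of Frazier, Nazarov and Verbitsky on Neumann series and on a lower bound of Grigor'yan and Verbitsky.

We give a short proof which assumes neither. For the upper estimate, each chain of points in the Neumann series is cut at a single link, which shows how much the series can grow when the radius of a ball is doubled. The lower estimate, with constant $1$ in the exponent, is an integrated form of the domination principle. The existence criteria follow by evaluating each estimate at one point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^n$ ($n\ge3$) is a bounded uniform domain, that is, a bounded connected open set with the interior corkscrew and Harnack chain properties. Irregular boundary points are allowed. Given a locally finite Borel measure $\omega$ on $\Omega$ and a Borel function $f\ge0$ on $\partial\Omega$, we study the problem
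\begin{equation}\label{problem}
\left\{\begin{aligned}
-\triangle u&=\omega u &&\mbox{in } \Omega,\quad u\ge0,\\
u&=f &&\mbox{on } \partial\Omega.
\end{aligned}\right.
\end{equation}

Let $G$ be the Green function of $\Omega$ and $H^x$ the harmonic measure at $x$. We write $G\mu=\int_\Omega G(\cdot,y)\,d\mu(y)$ and
\[
Tg=G(g\omega),\qquad Pf(x)=\int_{\partial\Omega}f\,dH^x .
\]
As in \cite{FV3}, a \textit{solution} of \eqref{problem} is a Borel function $u:\Omega\to[0,+\infty]$, $u\not\equiv+\infty$, such that
\begin{equation}\label{inteq}
u=Tu+Pf\qquad\mbox{everywhere in } \Omega .
\end{equation}
(A function which is finite and satisfies this equation only $d\omega$-a.e.\ is identified with its representative $Tu+Pf$.) The sum
\[
u_f=\sum_{j=0}^\infty T^j(Pf)
\]
satisfies \eqref{inteq} by monotone convergence, and iteration of \eqref{inteq} gives $u\ge u_f$ for every solution $u$.

We denote by $\Vert T\Vert$ the norm of $T$ on $L^2(\Omega,\omega)$. Conditions on this norm can be restated in terms of quadratic forms: by \cite{FV2}, Lemma 2.5, $\Vert T\Vert\le\beta^2$ if and only if
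\begin{equation}\label{form}
\Vert\varphi\Vert_{L^2(\omega)}\le\beta\,\Vert\nabla\varphi\Vert_{L^2(dx)},\qquad\varphi\in C_0^\infty(\Omega).
\end{equation}

A reference point $x_0\in\Omega$ is fixed together with $\Omega$. The Martin kernel is
\begin{equation}\label{martin}
M(x,z)=\lim_{\xi\to z,\ \xi\in\Omega}\frac{G(x,\xi)}{G(x_0,\xi)},\qquad x\in\Omega,\ z\in\partial\Omega,
\end{equation}
and the exponent in the estimates is
\[
V(x,z)=\int_\Omega G(x,y)\,\frac{M(y,z)}{M(x,z)}\,d\omega(y).
\]
Our purpose is to give a short proof of the following theorem of Frazier and Verbitsky (\cite{FV3}, Theorem 1.1).

\begin{Thm}\label{main}
Let $\Omega$, $\omega$ and $f$ be as above.

\vspace{0.1in}

(A) If $\Vert T\Vert<1$, then
\begin{equation}\label{upper}
u_f(x)\le\int_{\partial\Omega}e^{C_1V(x,z)}f(z)\,dH^x(z),\qquad x\in\Omega,
\end{equation}
with a constant $C_1$ which depends only on $\Omega$ and $\Vert T\Vert$.

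\vspace{0.1in}

(B) If \eqref{problem} has a positive solution $u$, then $\Vert T\Vert\le1$ and
\begin{equation}\label{lower}
u(x)\ge\int_{\partial\Omega}e^{V(x,z)}f(z)\,dH^x(z),\qquad x\in\Omega.
\end{equation}
\end{Thm}

We also obtain the accompanying existence criteria (\cite{FV3}, Theorem 1.2). To state them, put
\[
m(x)=\min(1,G(x,x_0)),\qquad M^*\mu(z)=\int_\Omega M(y,z)\,d\mu(y),
\]
and
\[
\Lambda=\max\Big(1,\ \limsup_{y\to\partial\Omega}G(x_0,y)\Big)<\infty .
\]

\begin{Thm}\label{exist}
Let $\Omega$, $\omega$ and $f$ be as above, and assume that $f$ is not $0$ a.e.\ with respect to harmonic measure.

\vspace{0.1in}

(A) If $\Vert T\Vert<1$ and
\begin{equation}\label{suff}
\int_{\partial\Omega}e^{CM^*(m\omega)}f\,dH^{x_0}<\infty
\end{equation}
with $C=8\Lambda C_1$, then $u_f\in L^1_{loc}(\Omega,dx)$.

\vspace{0.1in}

(B) Conversely, $u_f\in L^1_{loc}(\Omega,dx)$ implies that $\Vert T\Vert\le1$ and
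\begin{equation}\label{nec}
\int_{\partial\Omega}e^{M^*(m\omega)}f\,dH^{x_0}<\infty .
\end{equation}
\end{Thm}

The case $f=1$ is the criterion for the existence of the gauge $u_1$ (\cite{FV3}, Corollary 1.3). It is applied in \cite{FV3} to equations of Riccati type; we do not revisit that application.

For $C^{1,1}$ domains, $f=1$ and absolutely continuous $\omega$, these results go back to \cite{FV1}. In both \cite{FV1} and \cite{FV3}, the upper estimate is derived from the exponential bound for Neumann series of quasi-metric kernels due to Frazier, Nazarov and Verbitsky \cite{FNV}, which carries most of the difficulty. The proof in \cite{FNV} replaces the quasi-metric by a power of a metric and establishes an inverse Ptolemy inequality. It then cuts each chain of points at all the jumps of a running minimum, symmetrizes over the cuts, and resums the resulting multiple series. This bounds a kernel in two variables, from which the required estimate is obtained by adjoining a distant point to the space.

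From \cite{FNV} we keep the idea of cutting a chain and controlling a piece of it by the $L^2$ norm. The new point is that \textit{one} cut suffices, if it is made at the first long link and the threshold for being long decreases polynomially with the number of links that remain. This yields the doubling inequality \eqref{doubling}, and the exponential appears as a product over dyadic radii. The other steps just listed are not needed.

Lower bounds of the type \eqref{lower} are due to Grigor'yan and Hansen \cite{GH} and to Grigor'yan and Verbitsky \cite{GV1}, \cite{GV2}. The version used in \cite{FV3} is proved in \cite{GV2} by means of a rearrangement lemma and a sequence of iterated inequalities. We borrow the use of the domination principle on sublevel sets from \cite{GV2}, and the function $h\log(u/h)$ from the smooth case in \cite{GV1}. Taking the sublevel sets of $u/h$ itself replaces the iteration by one integration.

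Finally, Theorem \ref{exist} has a separate proof in \cite{FV3}, which involves an auxiliary inhomogeneous problem, boundary limits of quotients of potentials, and an exhaustion of $\Omega$. Here it follows from Theorem \ref{main} and Harnack's inequality.

\vspace{0.1in}

\noindent{\bf Remarks.} 1. The proof gives
\[
C_1=4\kappa\sum_{j=1}^\infty j^{\,2\log_2\kappa}\,\Vert T\Vert^{j-1},
\]
where $\kappa=\kappa(\Omega)$ is the constant in Lemma \ref{modifier}. It is independent of $x_0$.

2. Since $x_0$ is fixed with $\Omega$, the constant $C$ in \eqref{suff} depends only on $\Omega$ and $\Vert T\Vert$. In a regular domain $\Lambda=1$, so the same $C$ serves for every $x_0$. In an irregular domain there may be no such $C$ (see the end of \S\ref{sec3}), so the statement in \cite{FV3} must also be read with $x_0$ fixed.

3. The proofs never discard the irregular points of $\partial\Omega$. They apply without change when $f\,dH^{x_0}$ is replaced by any nonzero finite measure $\nu$ on $\partial\Omega$, $f\,dH^x$ by $M(x,\cdot)\,d\nu$, and $Pf$ by the Martin integral of $\nu$.

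\section{Pointwise bounds for $u_f$}\label{sec2}

Besides Harnack's inequality and the basic properties of Green potentials, we use three known facts. They concern the Laplacian alone and do not involve $\omega$.

\vspace{0.1in}

(i) \textit{The Martin kernel} (\cite{Aik}, Corollary 3 and p.~142; \cite{AG}, Theorem 9.1.7). The limit \eqref{martin} exists. It is continuous on $\Omega\times\partial\Omega$, positive and harmonic in $x$, and
\begin{equation}\label{density}
dH^x(z)=M(x,z)\,dH^{x_0}(z).
\end{equation}

(ii) \textit{The generalized triangle property} (\cite{Han}; see also \cite{GS}). There is $\kappa_0\ge1$ such that $d_0(x,y)=m(x)m(y)/G(x,y)$ satisfies
\[
d_0(x,y)\le\kappa_0\max\big(d_0(x,w),d_0(w,y)\big),\qquad x,y,w\in\Omega .
\]
This is the form in which the boundary Harnack principle of \cite{Aik} enters, here as in \cite{FV3}.

(iii) \textit{The Maria--Frostman domination principle} (\cite{Hel}, Theorem 5.4.8). If a Green potential $G\mu$ is finite on the support of $\mu$, and is majorized there by a nonnegative superharmonic function $v$ on $\Omega$, then $G\mu\le v$ in $\Omega$.

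\begin{Def}
A symmetric function $d:X\times X\to[0,\infty)$ is called a \textbf{quasi-metric} with constant $\kappa\ge1$ if
\begin{equation}\label{quasi}
d(x,y)\le\kappa\max\big(d(x,w),d(w,y)\big),\qquad x,y,w\in X.
\end{equation}
It is not required to vanish on the diagonal. We set $p=2\log_2\kappa$, so that $2^p=\kappa^2$.
\end{Def}

In a chain of points $y_1,\dots,y_{N+1}$, the $i$-th \textit{link} is the pair $(y_i,y_{i+1})$, and its length is $d(y_i,y_{i+1})$. The following lemma is in the spirit of Frink's chain inequality \cite{Fr}.

\begin{Lemma}\label{chain}
Let $d$ be a quasi-metric with constant $\kappa$, and let $N\ge1$, $t>0$. If $d(y_i,y_{i+1})\le t\,i^{-p}$ for $1\le i\le N$, then $d(y_1,y_{N+1})\le\kappa t$.
\end{Lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. For $N\ge2$, let $\ell=\lfloor N/2\rfloor$ and consider the chain $y_2,y_4,\dots,y_{2\ell},y_{N+1}$, which has $\ell<N$ links. Its $i$-th link spans the original links $2i$ and $2i+1$, or only the link $2i$. By \eqref{quasi}, its length is at most $\kappa t(2i)^{-p}=(t/\kappa)\,i^{-p}$. The induction hypothesis gives $d(y_2,y_{N+1})\le t$. Since also $d(y_1,y_2)\le t$, the claim follows from \eqref{quasi}.
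\end{proof}

The next statement is the upper bound in \cite{FNV}, Theorem 3.1, with an explicit constant. Its proof is the main step of this paper.

\begin{Thm}\label{neumann}
Let $(X,\sigma)$ be a $\sigma$-finite measure space, and let $K:X\times X\to(0,+\infty]$ be a measurable kernel such that $d=1/K$ is a quasi-metric with constant $\kappa$. Suppose that the operator $Sg=\int_XK(\cdot,y)g(y)\,d\sigma(y)$ has norm at most $\theta<1$ on $L^2(\sigma)$. Then, for every $x\in X$,
\[
\sum_{N=0}^\infty S^N1(x)\le e^{4A\,S1(x)},\qquad\mbox{where}\quad A=\kappa\sum_{j=1}^\infty j^p\,\theta^{j-1}.
\]
\end{Thm}

\begin{proof}
The kernels $\min(K,L)$, $L>0$, satisfy the same hypotheses, so by monotone convergence we may assume that $K$ is bounded. Fix $x$ with $S1(x)<\infty$, and let $B_r=\{y: d(x,y)\le r\}$. Then $\sigma(B_r)\le r\,S1(x)<\infty$. Writing $y_{N+1}=x$, put $a_0(r)=1$,
\[
a_N(r)=\int_{(B_r)^N}\prod_{i=1}^NK(y_i,y_{i+1})\,d\sigma(y_1)\cdots d\sigma(y_N),\qquad N\ge1,
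\]
and $U(r)=\sum_{N\ge0}a_N(r)$. For small $r$ the ball $B_r$ is empty and $U(r)=1$. As $r\to\infty$, $U(r)$ increases to $\sum_{N\ge0}S^N1(x)$. We claim that
\begin{equation}\label{doubling}
U(2r)\le\Big(1+A\,\frac{\sigma(B_{2r})}{r}\Big)\,U(r),\qquad r>0.
\end{equation}

Consider a chain $y_1,\dots,y_N,x$ in the integral $a_N(2r)$. Call its $i$-th link \textit{long} if
\[
d(y_i,y_{i+1})>\frac{r}{\kappa\, i^{p}} .
\]
If none of the links $k,\dots,N$ is long, then Lemma \ref{chain} applies to the chain $y_k,\dots,y_N,x$ with $t=r/\kappa$, and so $y_k\in B_r$. In particular, the chains without long links contribute at most $a_N(r)$.

Now consider the chains for which $j$ is the largest index of a long link. For these,
\[
y_{j+1},\dots,y_N\in B_r\qquad\mbox{and}\qquad K(y_j,y_{j+1})\le\frac{\kappa j^p}{r}.
\]
Once the factor $K(y_j,y_{j+1})$ is replaced by this bound, the variables separate. The integral over $y_{j+1},\dots,y_N\in B_r$ is $a_{N-j}(r)$. The integral over $y_1,\dots,y_j\in B_{2r}$ is at most
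\[
\big\langle S^{j-1}\chi_{B_{2r}},\chi_{B_{2r}}\big\rangle_{L^2(\sigma)}\le\theta^{j-1}\sigma(B_{2r}).
\]
Therefore
\[
a_N(2r)\le a_N(r)+\frac{\sigma(B_{2r})}{r}\sum_{j=1}^N\kappa j^p\,\theta^{j-1}\,a_{N-j}(r),
\]
and summation over $N$ gives \eqref{doubling}.

Applying \eqref{doubling} successively with $r=2^k$, $k\in\Z$, we obtain
\begin{align*}
\log\sum_{N=0}^\infty S^N1(x)&\le A\sum_{k\in\Z}2^{-k}\sigma(B_{2^{k+1}})\\
&=A\int_X\ \sum_{k:\ 2^{-k}\le2K(x,y)}2^{-k}\ d\sigma(y)\le4A\,S1(x).\qedhere
\end{align*}
\end{proof}

To apply Theorem \ref{neumann} we need (ii) with $M(\cdot,z)$ in place of $m$. This is Lemma 2.4 of \cite{FV3}, where it is deduced from a lemma of Hansen and Netuka \cite{HN} originating in \cite{Pin}. We prove it by the Ptolemy argument of \cite{FNV}, Lemma 2.2.

\begin{Lemma}\label{modifier}
There is $\kappa\ge1$, depending only on $\Omega$, such that for every $z\in\partial\Omega$ the function $d(x,y)=M(x,z)M(y,z)/G(x,y)$ is a quasi-metric on $\Omega$ with constant $\kappa$.
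\end{Lemma}

\begin{proof}
For distinct $x,y,w,\xi\in\Omega$ we have
\[
d_0(x,y)\,d_0(w,\xi)\le\kappa_0^2\max\big(d_0(x,w)\,d_0(y,\xi),\ d_0(w,y)\,d_0(x,\xi)\big).
\]
Indeed, by symmetry we may assume that $d_0(x,w)$ is the smallest of the four distances on the right. Then (ii) gives $d_0(x,y)\le\kappa_0d_0(w,y)$ and $d_0(w,\xi)\le\kappa_0d_0(x,\xi)$. The factors $m$ cancel, leaving
\[
\frac1{G(x,y)G(w,\xi)}\le\kappa\max\Big(\frac1{G(x,w)G(y,\xi)},\ \frac1{G(w,y)G(x,\xi)}\Big)
\]
with $\kappa=\kappa_0^2$. As $x_0$ does not occur in this inequality, $\kappa$ can be chosen to depend on $\Omega$ alone. Multiply by $G(x,\xi)G(y,\xi)G(w,\xi)/G(x_0,\xi)^2$ and let $\xi\to z$. This gives \eqref{quasi} for distinct $x,y,w$. If two of these points coincide, \eqref{quasi} is trivial.
\end{proof}

We turn to the lower bound, which is the linear case of \cite{GV2}, Theorem 1.2, for the Green kernel.

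\begin{Lemma}\label{jensen}
If $h$ is a positive harmonic function in $\Omega$, then
\[
\sum_{j=0}^\infty T^jh(x)\ge h(x)\,e^{Th(x)/h(x)},\qquad x\in\Omega.
\]
\end{Lemma}

\begin{proof}
Denote the sum by $u$, and fix $x$ with $u(x)<\infty$. Since $u=h+G(u\omega)$, the function $u$ is superharmonic and finite $d\omega$-a.e. For $t>1$, let $\mu_t$ be the restriction of $u\omega$ to the relatively closed set $E_t=\{u\le th\}$. Then $G\mu_t\le u-h$ in $\Omega$. In particular $G\mu_t\le(t-1)h$ on $E_t$, and hence in all of $\Omega$ by (iii). Thus
\[
\int_{E_t}G(x,y)\,u(y)\,d\omega(y)\le\min\big(u(x),th(x)\big)-h(x).
\]
Integrate against $t^{-2}\,dt$ over $(1,\infty)$, using the identities
\[
\int_s^\infty\frac{dt}{t^2}=\frac1s,\qquad\int_1^\infty\big(\min(s,t)-1\big)\frac{dt}{t^2}=\log s\qquad(1\le s<\infty),
\]
the first with $s=u(y)/h(y)$ and the second with $s=u(x)/h(x)$. The result is $Th(x)\le h(x)\log\big(u(x)/h(x)\big)$.
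\end{proof}

\begin{proofof}{Theorem \ref{main}}
Let $\mathcal M(x,z)=\sum_{j\ge0}T^jM(\cdot,z)(x)$. By \eqref{density} and Tonelli's theorem,
\begin{equation}\label{represent}
u_f(x)=\int_{\partial\Omega}\mathcal M(x,z)f(z)\,dH^{x_0}(z)=\int_{\partial\Omega}\frac{\mathcal M(x,z)}{M(x,z)}\,f(z)\,dH^x(z).
\end{equation}
Fix $z\in\partial\Omega$ and put $h=M(\cdot,z)$, so that $Th/h=V(\cdot,z)$.

\vspace{0.1in}

(A) Let $K(x,y)=G(x,y)/(h(x)h(y))$ and $d\sigma=h^2\,d\omega$. The corresponding operator is $Sg=T(hg)/h$. Since $g\mapsto hg$ is an isometry of $L^2(\sigma)$ onto $L^2(\omega)$, the norm of $S$ equals $\Vert T\Vert$. By Lemma \ref{modifier} and Theorem \ref{neumann},
\[
\frac{\mathcal M(x,z)}{M(x,z)}=\sum_{j=0}^\infty S^j1(x)\le e^{4A\,V(x,z)} .
\]
In view of \eqref{represent}, this proves \eqref{upper} with $C_1=4A$.

\vspace{0.1in}

(B) Lemma \ref{jensen} gives $\mathcal M(x,z)/M(x,z)\ge e^{V(x,z)}$. Since $u\ge u_f$, \eqref{lower} follows from \eqref{represent}.

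The bound on the norm is Schur's test. We have $Tu\le u$ and $u\not\equiv+\infty$, so $0<u<\infty$ $d\omega$-a.e. For $g\ge0$, the Cauchy--Schwarz inequality gives $(Tg)^2\le u\,T(g^2/u)$ $d\omega$-a.e. By the symmetry of $G$,
\[
\int_\Omega(Tg)^2\,d\omega\le\int_\Omega\frac{g^2}{u}\,Tu\,d\omega\le\int_\Omega g^2\,d\omega .
\]
Hence $\Vert T\Vert\le1$.
\end{proofof}

\section{Criteria for the existence of $u_f$}\label{sec3}

If $u_f$ is finite at one point, then by \eqref{inteq} it is the sum of a harmonic function and a Green potential, and hence is locally integrable. So it is enough to use Theorem \ref{main} at a single, suitably chosen point.

\begin{proofof}{Theorem \ref{exist}}
Choose a compact set $F\subset\Omega$ which contains an open ball $D$ centered at $x_0$, and is so large that $G(x_0,\cdot)\le2\Lambda$ outside $F$. Then
\begin{equation}\label{compare}
m(y)\le G(x_0,y)\le2\Lambda\,m(y),\qquad y\in\Omega\setminus F.
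\end{equation}
Since $M(x_0,z)=1$, Harnack's inequality gives a constant $b$ such that $M\le b$ on $F\times\partial\Omega$. Let $\omega_F$ and $\omega'$ be the restrictions of $\omega$ to $F$ and to $\Omega\setminus F$.

\vspace{0.1in}

(A) The measure $\omega_F$ is finite, so $G\omega_F<\infty$ $dx$-a.e. Pick $x\in D$ with $G\omega_F(x)<\infty$, so close to $x_0$ that $\frac12\le v(x)/v(x_0)\le2$ for every positive harmonic function $v$ in $D$. This applies to $v=M(\cdot,z)$, and to $v=G(\cdot,y)$ when $y\notin F$. By \eqref{compare},
\[
V(x,z)\le2b\,G\omega_F(x)+8\Lambda\,M^*(m\omega)(z),\qquad z\in\partial\Omega.
\]
Now \eqref{upper}, \eqref{density} and \eqref{suff} yield
\[
u_f(x)\le2\,e^{2bC_1G\omega_F(x)}\int_{\partial\Omega}e^{8\Lambda C_1M^*(m\omega)}f\,dH^{x_0}<\infty .
\]

(B) Since $Pf>0$, $u_f$ is a positive solution, and $\Vert T\Vert\le1$ by Theorem \ref{main}(B). Define $u_f'$ in the same way as $u_f$, with $\omega'$ in place of $\omega$. Then $u_f'\le u_f$, so $u_f'=G(u_f'\omega')+Pf$ is superharmonic. It is harmonic in $D$ because $\omega'(D)=0$, and in particular it is finite at $x_0$. Estimate \eqref{lower} for $\omega'$ at $x=x_0$ reads
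\begin{equation}\label{atpole}
\int_{\partial\Omega}\exp\Big(\int_{\Omega\setminus F}G(x_0,y)M(y,z)\,d\omega(y)\Big)f(z)\,dH^{x_0}(z)\le u_f'(x_0)<\infty .
\end{equation}
By \eqref{compare}, the inner integral is at least $M^*(m\omega)(z)-b\,\omega(F)$. This proves \eqref{nec}.
\end{proofof}

\noindent{\bf Remark.} The following example, which is not used above, shows that in an irregular domain the constant in \eqref{suff} cannot always be chosen independently of $x_0$.

For $k\ge1$, let $Q_k$ be the closed ball with center $z_k=4^{-k}e_1$ and radius $r_k=\varepsilon8^{-k}$, where $\varepsilon>0$ is small. Let $\Omega$ be the open unit ball $B$ with the origin and all the $Q_k$ removed. The holes are small compared with their distances from each other and from $\partial B$, so $\Omega$ is uniform. Put
\[
\Gamma=\{y:\ |y|<1/4,\ y\cdot e_1<-|y|/2\},\qquad d\omega=\tfrac18(n-2)^2\,|y|^{-2}\chi_\Gamma\,dy .
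\]
Then $\omega$ is finite, and $\Vert T\Vert\le\frac12$ by \eqref{form} and Hardy's inequality. For $x,y\in\Gamma$, the maximum principle in the variable $x$ gives
\[
G_B(x,y)-G(x,y)\le c_n\sum_{k\ge1}\Big(\frac{r_k}{|z_k|\,|x-z_k|}\Big)^{n-2}\le c_n\,\varepsilon^{n-2}|x|^{2-n},
\]
where $G_B$ is the Green function of $B$. By symmetry we may take $|x|\ge|y|$. Hence, for small $\varepsilon$, $G(x,y)$ is comparable to $|x-y|^{2-n}$ on $\Gamma\times\Gamma$.

Given any $C>0$, we can therefore choose $x_0\in\Gamma$ near the origin, and then $F$, so that $G(x_0,\cdot)\ge C+1$ on $\Gamma\setminus F$. Write $W=M^*(m\omega)$. By \eqref{atpole}, if $u_f\not\equiv+\infty$, then
\begin{equation}\label{stronger}
\int_{\partial\Omega}e^{(C+1)W}f\,dH^{x_0}<\infty .
\end{equation}

The maximum principle in the shell $r_k<|\xi-z_k|<2r_k$ shows that $M$ is bounded on $\Gamma\times\partial Q_k$, so $W$ is finite on each $\partial Q_k$. On the other hand, $M(y,0)$ is comparable to $|y|^{2-n}$ on $\Gamma$, so $W(0)=\infty$. By Fatou's lemma there are $k_1<k_2<\cdots$ such that $W\ge j$ on $\partial Q_{k_j}$. Each of these spheres has positive harmonic measure. Let
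\[
f=\frac{e^{-j-CW}}{H^{x_0}(\partial Q_{k_j})}\quad\mbox{on } \partial Q_{k_j},\qquad j\ge1,
\]
and $f=0$ elsewhere. Then \eqref{suff} holds with the given $C$, but \eqref{stronger} fails, and so $u_f\equiv+\infty$.

\end{document}
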